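\documentclass{article}
\usepackage{amssymb, amsthm, amsmath}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem{thm}{Theorem}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title{Free path lengths of the periodic Lorentz process.\\
A short proof of Dettmann's geometric conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Put a ball of radius $r<1/2$ at each point of $\mathbb Z^d$ and start a
particle at random outside the balls. Dettmann conjectured that it flies
freely for time $t$ with probability $\sim C/t$, where $C$ is a sum over the
free slabs of the configuration. He also conjectured that for $r=1/2$ the
decay changes its form in dimension six. N\'andori, Sz\'asz and Varj\'u proved
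both conjectures for arbitrary lattices and possibly overlapping convex
scatterers. We give a short, self-contained proof of their two theorems in the
same generality. The first follows from Weyl's criterion and bounded
convergence. The same lemma reduces the second to a one-dimensional integral,
through the bounds of Bourgain, Golse and Wennberg, which we also prove.
\end{abstract}

\section{Introduction}

This paper gives a new proof of the two theorems of \cite{NSzV14} on the tail
of the free path length. We first recall the problem and then compare the
methods.

\subsection{The geometric conjectures}

Let $F(t)$ be the probability that a particle, started at random in a periodic
array of scatterers in $\R^d$, has no collision up to time $t$. Long flights
occur along \emph{horizons}, which are families of parallel affine subspaces
avoiding the scatterers. In the plane they make the Lorentz process
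super-diffusive \cite{B92,SzV07}. For $d\ge3$ there can be infinitely many
horizons, of different dimensions, and a single flight can visit several of
them.

Dettmann's first conjecture \cite{D12} says that $F(t)$ is nevertheless
asymptotic to the sum of the contributions of the horizons of top dimension,
provided one of them has positive volume. His second conjecture gives the
order of $F(t)$ when some hyperplane avoids the scatterers but no slab does.
Both were proved in \cite{NSzV14}, where the exponent for $d>6$ was also
found. We know of no other proof. See \cite{D14} for a survey.

\subsection{Earlier work and the present method}

The proof in \cite{NSzV14} begins with stability and finiteness lemmas for
fattened configuration spaces. An inductive construction of lattice vectors
then shows that a fixed proportion of each long flight is spent near a
horizon. The first theorem is deduced by an analysis of three cases and an
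induction on $d$. The second needs a double dyadic decomposition with four
cases, and quotes the estimates of \cite{BGW98,GW00}.

We look instead at the limit of a sequence of \emph{whole} flights on the
torus. By Weyl's criterion \cite{W16}, it is a segment plus a subtorus. This
confines the displacements of all free flights to finitely many tubes of
bounded width. In natural coordinates on a tube, the indicator function of a
free flight converges almost everywhere, and the first theorem follows. In the
setting of the second theorem, the same lemma shows that, outside a set of
measure $O(t^{-2})$, the entire flight stays close to one free hyperplane.

Several ingredients are borrowed. That a long orbit avoiding an open set must
be almost resonant is the principle behind filling time estimates
\cite{BGW98,BBB03}; see the review \cite{DF21}. A related finiteness theorem
for closed subgroups of a torus is in \cite{L88}. The contribution of a single
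horizon was computed in \cite{D12}. The comparison of a flight at height $h$
above a free hyperplane with a $(d-1)$-dimensional flight among balls of
radius about $\sqrt h$ is from \cite{NSzV14}. The sources of
Lemma~\ref{lem:small} are given where it is stated. No result of these papers
is assumed in the proofs.

Section~\ref{sec:setup} states the theorems and Section~\ref{sec:cover} proves
the covering lemma. Sections~\ref{sec:one} and~\ref{sec:two} contain the
proofs of the two theorems, and Section~\ref{sec:rem} some remarks.

\section{Setup and main results}\label{sec:setup}

\subsection{$\cL$-periodicity and free flights}

\paragraph{Scatterers}
Let $\cL\subset\R^d$ be a lattice of full rank and $\T=\R^d/\cL$. The torus
carries finitely many scatterers, at least one. Lifted to $\R^d$, they form a
locally finite, $\cL$-invariant family of open convex sets with
$\mathcal C^3$ boundaries of bounded curvature. They may overlap, and they may
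be cylinders. Write $\cO$ for their union, $\tilde Q=\R^d\setminus\cO$ and
$Q=\tilde Q/\cL$, where $\vol Q>0$. This is a \emph{semi-dispersing} Lorentz
process. It is \emph{dispersing} if the principal curvatures have a positive
lower bound at the points of $\partial Q$.

By the curvature bound, a ball of some fixed radius rolls freely inside every
scatterer. Hence
\begin{equation}\label{eq:balls}
\text{$\cO$ is a union of open balls of a common radius $\rho>0$.}
\end{equation}
This is the only property of the scatterers used before
Subsection~\ref{sec:lower}.

\paragraph{Free flights}
Call a subset of $\R^d$ \emph{free} if it lies in $\tilde Q$. On
$M=Q\times S^{d-1}$ take the probability measure $d\mu=c_\mu\,dq\,dv$, with
$c_\mu=(\vol Q\,\vol S^{d-1})^{-1}$, and put
\[
\tau(q,v)=\inf\{t>0: q+tv\in\cO\},\qquad F(t)=\mu(\tau>t).
\]
We work with the closed sets
\[
M(t)=\{(q,v)\in M:\ q+[0,t]v\text{ is free}\}.
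\]
Since $\mu(M(t+1))\le F(t)\le\mu(M(t))$, it suffices to find the asymptotics
of $\mu(M(t))$. We write $f\lesssim g$ for $f=O(g)$, and $f\asymp g$ if also
$g\lesssim f$.

\subsection{Horizons}

\begin{Def}
A \emph{free subspace} at $q$ is a linear subspace $V$, maximal under
inclusion, such that $q+V$ is free. A \emph{horizon} with direction $V\neq0$
is a connected component of the set of points at which $V$ is a free subspace,
or the image $H$ of this component in $\T$. Its \emph{dimension} is $\dim V$.
A horizon is \emph{maximal} if it has the largest occurring dimension
$d_{\max}$, \emph{principal} if it has dimension $d-1$, and \emph{incipient}
if it has volume zero.
\end{Def}

If $\dim V=d_{\max}$, maximality under inclusion is automatic. The horizons
with direction $V$ are then the components of the closed set
\[
\tilde Q_V=\{q:\ q+V\text{ is free}\}=\R^d\setminus(\cO+V).
\]
Let $\mathbb H$ be the set of non-incipient maximal horizons in $\T$, and let
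\[
F_H(t)=\mu\{(q,v):\ q+sv\in H\text{ for all }0\le s\le t\}.
\]

\subsection{Main results}

The following are Theorems 1 and 2 of \cite{NSzV14}.

\begin{thm}\label{thm:one}
If an $\cL$-periodic semi-dispersing Lorentz process has a non-incipient
maximal horizon, then, as $t\to\infty$,
\[
F(t)\sim\sum_{H\in\mathbb H}F_H(t)\sim C\,t^{d_{\max}-d},
\]
where $0<C<\infty$ is given by \eqref{eq:C} below.
\end{thm}

\begin{thm}\label{thm:two}
Suppose that an $\cL$-periodic semi-dispersing Lorentz process has a principal
horizon, and that all its principal horizons are incipient. Then
$F(t)=O(\psi_d(t))$ as $t\to\infty$, where
\[
\psi_d(t)=
\begin{cases}
t^{-2}, & 3\le d\le5,\\
t^{-2}\log t, & d=6,\\
t^{-(d+2)/(d-2)}, & d>6.
\end{cases}
\]
If the process is dispersing, then $F(t)\asymp\psi_d(t)$.
\end{thm}

\section{The covering lemma}\label{sec:cover}

\subsection{Lattice geometry and coordinates}

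A \emph{lattice subspace} is a linear subspace spanned by vectors of $\cL$.
There are countably many, and an intersection of lattice subspaces is again
one. The lattice hyperplanes are the spaces $m^\perp$, where $m$ is a nonzero
vector of the dual lattice $\cL^*=\{m: m\cdot\cL\subset\mathbb Z\}$. The image
$\T_V$ of a lattice subspace $V$ in $\T$ is a subtorus. The closure of the
image of any linear subspace is such a subtorus (Kronecker's theorem). As $Q$
is closed, free subspaces are therefore lattice subspaces.

Let $V$ be a subspace of dimension $j$, with $1\le j<d$, and let $S_V$ be its
unit sphere. Given $t>0$, parametrize the unit vectors $v\notin V^\perp$ by
$w\in V^\perp$, $|w|<t$, and $\omega\in S_V$:
\begin{equation}\label{eq:coord}
tv=w+\sqrt{t^2-|w|^2}\;\omega,\qquad
dv=t^{j-d}\Bigl(1-\frac{|w|^2}{t^2}\Bigr)^{(j-2)/2}dw\,d\omega .
\end{equation}
For $j=1$, $d\omega$ is the counting measure. Note that $|w|=\dist(tv,V)$, and
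that the factor in parentheses tends to $1$ uniformly for bounded $w$.

\subsection{Limits of free segments}

\begin{Lem}\label{lem:limit}
Let $q_n+[0,1]u_n$ be free segments with $q_n$ bounded. Then there is a free
set $q+[0,1]w+W$, with $W$ a lattice subspace and $w\in W^\perp$, such that
along a subsequence $q_n\to q$ and the orthogonal projection of $u_n$ to
$W^\perp$ tends to $w$.
\end{Lem}

\begin{proof}
Choose a lattice subspace $W$ of least dimension such that $\dist(u_n,W)$ is
bounded along some subsequence. (The space $\R^d$ has this property.) Refine
that subsequence so that $q_n$ and the projections converge, to $q$ and $w$.

Let $m\in\cL^*$. If $m\perp W$, then $m\cdot u_n\to m\cdot w$. Otherwise
$|m\cdot u_n|\to\infty$, since a subsequence with $m\cdot u_n$ bounded would
stay within bounded distance of the smaller lattice subspace $W\cap m^\perp$.
In both cases $f(x)=e^{2\pi i m\cdot x}$ satisfies
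\[
\int_0^1 f(q_n+su_n)\,ds\longrightarrow
\int_0^1\!\int_{\T_W}f(q+sw+y)\,dy\,ds,
\]
where $dy$ is the Haar probability measure; in the second case the limit is
$0$. Trigonometric polynomials are dense, so the convergence holds for every
continuous $f$ on $\T$. For $f=\dist(\cdot,Q)$ the left side is zero. Hence
this $f$ vanishes on $q+[0,1]w+W$.
\end{proof}

\begin{Lem}[Covering lemma]\label{lem:cover}
Let $1\le j<d$ and $\varepsilon>0$. There are $R<\infty$ and a finite family
$\cV$ of $j$-dimensional lattice subspaces such that every free segment
$q+[0,1]u$ satisfies at least one of the following:
\begin{itemize}
\item[(a)] $\dist(u,V)\le R$ for some $V\in\cV$;
\item[(b)] the segment lies within distance $\varepsilon$ of a free set
$q'+[0,1]w+W$, where $W$ is a subspace with $\dim W>j$ and $w\in W^\perp$.
\end{itemize}
\end{Lem}

\begin{proof}
List the $j$-dimensional lattice subspaces as $V_1,V_2,\dots$. Suppose that
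for every $n$ some free segment $q_n+[0,1]u_n$ violates both (a) and (b), with
$R=n$ and $\cV=\{V_1,\dots,V_n\}$. By periodicity we may take $q_n$ bounded.
Apply Lemma~\ref{lem:limit}. If $\dim W\le j$, then $W$ lies in some $V_i$,
and (a) holds for large $n$ in the subsequence. If $\dim W>j$, then (b) holds
for such $n$. Either way we have a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:one}}\label{sec:one}

Put $k=d-d_{\max}$, and take $R$ and $\cV$ from the covering lemma with
$j=d_{\max}$ and $\varepsilon=1$. Alternative (b) is impossible, so every free
segment satisfies (a).

\subsection{Generic directions}

Let $V$ be a lattice subspace of dimension $d_{\max}$. Define
\begin{align*}
A_V&=\{(q,w)\in\T\times V^\perp:\ q+[0,1]w+V\text{ is free}\},\\
M_V(t)&=\{(q,v)\in M:\ q+[0,t]v\subset\tilde Q_V\}\subset M(t).
\end{align*}
In the coordinates \eqref{eq:coord}, $(q,v)\in M_V(t)$ means exactly that
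$(q,w)\in A_V$.

Call $\omega\in S_V$ \emph{generic} if it lies in no proper lattice subspace
of $V$. Almost every $\omega$ is generic. If $\omega$ is generic and $W\ne V$
is a lattice subspace with $\dim W\le d_{\max}$, then $\omega\notin W$, so for
every $w$
\begin{equation}\label{eq:escape}
\dist(w+s\omega,W)\to\infty\qquad(s\to\infty).
\end{equation}

\begin{Lem}\label{lem:generic}
Let $q\in\T$ and $w\in V^\perp$, and let $\omega\in S_V$ be generic.
\begin{itemize}
\item[(i)] If $(q,w)\in A_V$, then $V\in\cV$ and $|w|\le R$.
\item[(ii)] If $(q,w)\notin A_V$, then for all large $s$ the segment
$q+[0,1](w+s\omega)$ is not free.
\end{itemize}
\end{Lem}

\begin{proof}
In (i), the segment $q+[0,1](w+s\omega)$ is free for every $s$. Apply (a) with
$s$ large and use \eqref{eq:escape}. If (ii) fails, apply
Lemma~\ref{lem:limit} to $q_n=q$ and $u_n=w+s_n\omega$, where $s_n\to\infty$.
The resulting $W$ has dimension at most $d_{\max}$, so $W=V$ by
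\eqref{eq:escape}. Then $q+[0,1]w+V$ is free, contrary to the assumption.
\end{proof}

In particular, the direction of every maximal horizon belongs to $\cV$.

\subsection{Passage to the limit}

By (i) and \eqref{eq:coord},
\begin{equation}\label{eq:C}
t^k\sum_{V\in\cV}\mu(M_V(t))\longrightarrow
C:=c_\mu\vol S^{d_{\max}-1}\sum_{V\in\cV}\vol A_V<\infty .
\end{equation}
To compare this with $\mu(M(t))$, consider the uniformly bounded functions
\[
g_t=\mathbf 1_{M(t)}-\sum_{W\in\cV}\mathbf 1_{M_W(t)}.
\]
By (a), $g_t$ vanishes outside the finitely many sets
$U_V(t)=\{(q,v):\dist(tv,V)\le R\}$, $V\in\cV$. On $U_V(t)$ use the
coordinates $(q,w,\omega)$. They range over a compact set independent of $t$,
and $t^k\,dq\,dv$ has a bounded density in them for $t\ge2R$.

Fix $(q,w,\omega)$ with $\omega$ generic, and let $t$ be large. By
\eqref{eq:escape} and (i), the point $(q,v)$ lies in no $M_W(t)$ with
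$W\neq V$. If $(q,w)\in A_V$, it lies in both $M_V(t)$ and $M(t)$. Otherwise
it lies in neither, by (ii). Thus $g_t(q,v)=0$ for large $t$. Bounded
convergence gives $t^k\int|g_t|\,d\mu\to0$, and therefore
\[
t^k\mu(M(t))\to C .
\]

\subsection{The sum over horizons}

It remains to identify the sum in \eqref{eq:C} and to check that $C>0$.

The horizons with direction $V$ partition $\tilde Q_V/\cL$. A segment in
$\tilde Q_V$ stays in one component, so for each such horizon
\[
F_H(t)=\mu\{(q,v)\in M_V(t):\ q\in H\}.
\]
If $q$ lies in a component of volume zero, then $\{v:(q,v)\in M_V(t)\}$ is a
null set, because the corresponding segments sweep out a subset of that
component. The other components are countable in number. By Fubini's theorem,
\[
\sum_{V\in\cV}\mu(M_V(t))=\sum_{H\in\mathbb H}F_H(t).
\]

By hypothesis some $\tilde Q_V$ has positive volume, and hence a Lebesgue
density point. Its complement $\cO+V$ is a union of $\rho$-balls by
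\eqref{eq:balls}. Taking a limit of such balls, we see that each boundary
point of $\tilde Q_V$ lies on the boundary of an open $\rho$-ball disjoint
from $\tilde Q_V$. So the density point is an interior point. Consequently
$\vol A_V>0$ and $C>0$. \qed

\section{Proof of Theorem \ref{thm:two}}\label{sec:two}

\subsection{Small scatterers}

Let $\Gamma$ be a lattice in $\R^D$, $D\ge2$, and let $Z$ be a union of
$n\ge1$ cosets of $\Gamma$. Choose $y\in\R^D/\Gamma$ and $\omega\in S^{D-1}$
uniformly and independently, and put
\[
p_Z(r,T)=\mathbf P\bigl(\dist(y+[0,T]\omega,\,Z)\ge r\bigr).
\]

\begin{Lem}\label{lem:small}
For all sufficiently small $r>0$ and all $T>0$,
\[
p_Z(r,T)\asymp\min\{1,\ T^{-1}r^{1-D}\}.
\]
The threshold for $r$ and the implied constants depend only on $\Gamma$ and
$n$.
\end{Lem}

For $Z=\mathbb Z^D$ this is due to Bourgain, Golse and Wennberg
\cite{BGW98,GW00}; the extension to general $Z$ is in \cite{NSzV14}. The upper
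bound below uses Fourier series, as \cite{BGW98} does. The lower bound uses
the free layers of \cite{GW00}. We avoid counting them by means of Minkowski's
theorem and a covering argument, in the manner of the ubiquity method of
Diophantine approximation \cite{DRV90}.

\begin{proof}
\emph{Upper bound.} We may assume $Z=\Gamma$. Fix a smooth function $\phi$
supported in the open unit ball, with $\hat\phi(0)=1$. By Poisson summation,
\[
f(y)=\sum_{m\in\Gamma^*}\hat\phi(rm)\,e^{2\pi i m\cdot y}
\]
vanishes when $\dist(y,\Gamma)\ge r$. So $X=\int_0^1f(y+sT\omega)\,ds$
vanishes on the event in question. Parseval's identity in $y$ gives
\[
p_Z(r,T)\le\mathbf E|X-1|^2\le
\sum_{m\ne0}|\hat\phi(rm)|^2\;\mathbf E\min\{1,|Tm\cdot\omega|^{-2}\}.
\]
Since $\mathbf P(|m\cdot\omega|\le x)\lesssim x/|m|$, the last expectation is
$O(1/(T|m|))$. Also $|\hat\phi(\xi)|^2\lesssim(1+|\xi|)^{-D}$, and $\Gamma^*$
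has $O(x^D)$ nonzero points of norm at most $x$. Hence
\[
p_Z(r,T)\lesssim\frac1T\int_0^\infty\frac{x^{D-2}\,dx}{(1+rx)^{D}}
\lesssim T^{-1}r^{1-D}.
\]

\emph{Lower bound.} Put $\eta=1/(8n)$, $N=\eta/r$ and
\[
\Omega(\delta)=\{\omega:\ |m\cdot\omega|\le\delta
\text{ for some }m\in\Gamma^*,\ 0<|m|\le N\}.
\]
Fix $\omega\in\Omega(\eta/T)$ and a corresponding $m$. If the segment comes
within $r$ of $Z$, then $m\cdot y$ is within $2\eta$ of $m\cdot Z$. Modulo
$1$, the variable $m\cdot y$ is uniform and the set $m\cdot Z$ has at most $n$
points. So this has probability at most $4\eta n=1/2$, and
\begin{equation}\label{eq:layers}
p_Z(r,T)\ge\tfrac12\,\mathbf P(\Omega(\eta/T)).
\end{equation}

Let $\delta_0=KN^{1-D}$. Once $r$ is so small that $\delta_0\le N/2$, the
symmetric convex body $\{x:|x|\le N,\ |x\cdot\omega|\le\delta_0\}$ has volume
at least $c_DK$, with $c_D>0$. Fix $K$ such that $c_DK$ exceeds $2^D$ times
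the covolume of $\Gamma^*$. By Minkowski's theorem the body contains a nonzero
point of $\Gamma^*$, so $\Omega(\delta_0)$ is the whole sphere. We claim that
\begin{equation}\label{eq:shrink}
\mathbf P(\Omega(\lambda\delta_0))\ge\lambda/4\qquad(0<\lambda\le1).
\end{equation}
With $\lambda=\min\{1,\eta/(T\delta_0)\}$, this and \eqref{eq:layers} give the
lower bound.

By averaging, it suffices to prove \eqref{eq:shrink} on each great circle.
Identify antipodal points and parametrize the circle by
$\theta\in\R/\pi\mathbb Z$, so that
$|m\cdot\omega|=a_m|\sin(\theta-\theta_m)|$. The condition
$|m\cdot\omega|\le\delta_0$ defines an arc with centre $\theta_m$ and
half-length $\beta_m\le\pi/2$. These finitely many arcs cover the circle, and
a minimal subcover covers no point more than twice. Shrink each arc of the
subcover about its centre by the factor $\lambda/2$. The shrunken arcs cover
at least the fraction $\lambda/4$ of the circle. They lie in
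$\Omega(\lambda\delta_0)$, because
$\sin(\lambda\beta_m/2)\le\lambda\beta_m/2\le\lambda\sin\beta_m$.
\end{proof}

\subsection{Upper estimate}

The hypothesis of Theorem~\ref{thm:two} says that there is a free hyperplane
but no free slab of positive width.

\paragraph{Free hyperplanes}
Let $P$ be a free hyperplane. Its direction is a lattice subspace. There are
points of $\cO$ arbitrarily close to $P$ on either side. Take $\rho$-balls in
$\cO$ containing them, move these into a bounded region by lattice vectors
parallel to $P$, and pass to a limit. This shows that \emph{$P$ is touched
from each side by an open $\rho$-ball contained in $\cO$.}

Distinct parallel free hyperplanes are therefore at least $2\rho$ apart. If
$m\in\cL^*$ is a primitive normal of $P$, the lattice translates of $P$ are
$1/|m|$ apart, so $|m|\le1/(2\rho)$. Thus there are finitely many free
hyperplanes modulo $\cL$.

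\paragraph{Reduction to a thin slab}
Fix a sufficiently small $\varepsilon\in(0,\rho)$, depending only on the
scatterers and the lattice. Let $G_P(t)$ be the measure of those
$(q,v)\in M(t)$ whose whole segment lies within $\varepsilon$ of one lattice
translate of $P$. Apply the covering lemma with $j=d-2$. By \eqref{eq:coord},
the directions $v$ for which $u=tv$ satisfies (a) have measure $O(t^{-2})$. In
(b) we must have $\dim W=d-1$ and $w=0$, since no slab is free. Summing over
the free hyperplanes modulo $\cL$, we obtain
\begin{equation}\label{eq:reduce}
\max_PG_P(t)\le\mu(M(t))\le\sum_PG_P(t)+O(t^{-2}).
\end{equation}

Fix $P$ and place the origin on it. Let $\nu$ be a unit normal and
$\Gamma=P\cap\cL$. As $\varepsilon<\rho$, the points $q=y+a\nu$ with
$y\in P/\Gamma$ and $|a|\le\varepsilon$ are distinct in $\T$. Use
\eqref{eq:coord} with $V=P$ and $w=(b-a)\nu$. Then $a$ and $b$ are the heights
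of the two ends of the segment. Its projection to $P$ is $y+[0,T]\omega$,
where $T=\sqrt{t^2-(b-a)^2}\asymp t$. Let $\pi_t(a,b)$ be the probability, for
uniform $y$ and $\omega$, that the segment is free. Then
\begin{equation}\label{eq:G}
G_P(t)\asymp\frac1t\int_{-\varepsilon}^{\varepsilon}
\int_{-\varepsilon}^{\varepsilon}\pi_t(a,b)\,da\,db .
\end{equation}

\paragraph{The integral}
Put $h=\max\{|a|,|b|\}$. The height changes by at most $2h$ along the segment.
So its first or its last quarter stays on one side of $P$, at distance between
$h/2$ and $h$ from $P$. Let $z$ be the point where a $\rho$-ball in $\cO$
touches $P$ from that side. At distance $s\in[h/2,h]$ from $P$, the section of
this ball has radius $\sqrt{2\rho s-s^2}\ge\sqrt{\rho h/2}$.

If the segment is free, the projection of that quarter therefore keeps
distance at least $\sqrt{\rho h/2}$ from $z+\Gamma$. The starting point of
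this projection is again uniform and independent of $\omega$. By
Lemma~\ref{lem:small} with $D=d-1$,
\begin{equation}\label{eq:pi}
\pi_t(a,b)\le p_{z+\Gamma}\bigl(\sqrt{\rho h/2},\,T/4\bigr)
\lesssim\min\{1,\ t^{-1}h^{1-d/2}\}.
\end{equation}
The image of $da\,db$ under $(a,b)\mapsto h$ is $8h\,dh$. With
$h_0=t^{-2/(d-2)}$ and $t$ large, \eqref{eq:G} bounds $G_P(t)$ by a constant
times
\begin{equation}\label{eq:integral}
\frac1t\int_0^\varepsilon h\min\{1,\ t^{-1}h^{1-d/2}\}\,dh
=\frac12\,t^{-\frac{d+2}{d-2}}+t^{-2}\int_{h_0}^\varepsilon h^{2-d/2}\,dh .
\end{equation}
The last integral has order $1$ for $d<6$, order $\log t$ for $d=6$, and order
$t^{(d-6)/(d-2)}$ for $d>6$. So \eqref{eq:integral} is $\asymp\psi_d(t)$, and
\eqref{eq:reduce} gives the upper estimate.

\subsection{Lower estimate}\label{sec:lower}

Assume that the process is dispersing. By \eqref{eq:reduce}, \eqref{eq:G} and
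\eqref{eq:integral}, it suffices to prove the reverse of the estimate
\eqref{eq:pi}.

Modulo $\Gamma$, every point within $\rho$ of $P$ lies in a fixed compact set,
which meets finitely many scatterers. Inside this set, those scatterers whose
closure misses $P$ keep a positive distance from $P$, and we take
$\varepsilon$ smaller than that distance.

Each remaining scatterer is tangent to $P$ at some point
$z\in\partial\tilde Q$, where its curvature is positive. So there are
$c,\delta>0$ such that its points $z+x+s\nu$, with $x\in P$, satisfy
$|s|\ge c|x|^2$ whenever $|x|\le\delta$. By convexity they satisfy
$|s|\ge c\delta^2$ whenever $|x|>\delta$. Take $\varepsilon<c\delta^2$, and
let $Z$ be the union of the finitely many cosets $z+\Gamma$.

Now there is a constant $K'$ such that, for $0<h\le\varepsilon$, every point
of $\cO$ within $h$ of $P$ projects to a point at distance less than
$K'\sqrt h$ from $Z$. A segment with end heights $a,b$ is thus free as soon as
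its projection keeps distance $K'\sqrt h$ from $Z$. By Lemma~\ref{lem:small},
\[
\pi_t(a,b)\ge p_Z(K'\sqrt h,\,T)\gtrsim\min\{1,\ t^{-1}h^{1-d/2}\},
\]
as required. \qed

\section{Concluding remarks}\label{sec:rem}

\begin{enumerate}
\item A principal horizon of width $\ell$ and direction $V$ contributes
$\ell^2\vol\T_V$ to $\vol A_V$. For balls of radius $r<1/2$ centred at
$\mathbb Z^d$, formula \eqref{eq:C} thus gives the constant found in
\cite{D12}:
\[
C=\frac{\vol S^{d-2}}{2\vol Q\,\vol S^{d-1}}
\sum_{m}|m|\Bigl(\frac1{|m|}-2r\Bigr)^2,
\]
where $m$ runs over the primitive integer vectors with $|m|<1/(2r)$.

\item Theorem~\ref{thm:one} and the upper estimate of Theorem~\ref{thm:two}
have been proved for every periodic set satisfying \eqref{eq:balls}, with no
convexity or smoothness. In Section~\ref{sec:one}, even \eqref{eq:balls}
served only to show $C>0$. So Theorem~\ref{thm:one} holds for any nonempty
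open periodic set $\cO$ for which some maximal horizon has an interior point.

\item The proof of Theorem~\ref{thm:one} gives no rate of convergence. In
particular it does not address Marklof's question, recorded in \cite{NSzV14},
which requires a remainder estimate that is uniform as the scatterers shrink.
\end{enumerate}

\end{document}
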